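# Linesearch-Free Proximal Gradient Methods Can Be Optimal Without Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oikonomidis, Laude, Latafat, Themelis and Patrinos proved that the adaptive proximal gradient method adaPG converges on convex problems with locally $\nu$-Hölder gradient, $\nu\in(0,1]$, at the best-iterate rate $O(K^{-\nu})$. We give an inertial method with the same cost per iteration that attains the optimal rate $O(K^{-(1+3\nu)/2})$ at the last iterate, with absolute constants, for the whole range $\nu\in[0,1]$. It uses no linesearch, function value, target accuracy or problem constant, and its iterates converge to a solution even without differentiability. We also show that adaPG itself converges under plain differentiability, that its exponent $\nu$ cannot be improved, and that it can fail when $\nu=0$. The last two results answer questions of those authors.

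## 1. Introduction

This paper concerns the convex problem
$$
\operatorname*{minimize}_{x\in\mathbb R^n}\ \varphi(x):=f(x)+g(x),\tag{P}
$$
in which $f$ is real valued and accessed through (sub)gradients, while $g$ is extended-real valued and accessed through its proximal mapping.

Suppose that $\nabla f$ is Hölder continuous of order $\nu\in[0,1]$ with constant $L$, and that a solution lies within distance $R$ of the starting point. In high dimension, no first-order method can guarantee an error of smaller order than
$$
LR^{1+\nu}K^{-(1+3\nu)/2}\tag{1}
$$
after $K$ oracle calls (Nemirovski & Nesterov, 1985; Guzmán & Nemirovski, 2015). The fast universal method of Nesterov (2015) has the matching complexity without knowing $\nu$ or $L$. It relies on a linesearch whose acceptance test contains a prescribed accuracy $\varepsilon$.

The adaptive methods of Malitsky & Mishchenko (2020; 2024) and Latafat et al. (2023; 2024) instead compute stepsizes from gradient differences. Oikonomidis et al. (2024) analyzed a family of these, which we call adaPG, under *local* Hölder continuity of order $\nu\in(0,1]$. They proved that the iterates converge and that
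$$
\min_{k\le K}\varphi(x^k)-\min\varphi=O(K^{-\nu}),\tag{2}
$$
with no linesearch, no function values and no $\varepsilon$. They asked whether (2) can be tightened, and whether the case $\nu=0$ can be covered.

Other methods reach better exponents under different requirements. AdaGrad-type stepsizes give the exponent $(1+\nu)/2$ (Bojović et al., 2026). Li & Lan (2023) attain (1) without linesearch, using function values and $\varepsilon$. The accelerated methods of Rodomanov et al. (2024) and Wang & Yurtsever (2026) need a known bound on the domain or on the iterates. Ren et al. (2025) need neither $\varepsilon$ nor such a bound, but they lose a squared logarithm and require either a linesearch or a bounded domain.

Most recently, Jiang et al. (2026) and Kuruzov et al. (2026) gave methods without target accuracy that also adapt to unknown growth of the cost. The latter report optimal rates over the whole Hölder range with no logarithmic loss. We therefore do not claim that attaining (1) without $\varepsilon$ is new by itself. Our aim is to attain it while keeping every feature of the theorem behind (2).

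### Our contribution

- We propose a method, adaIPG, that evaluates one gradient and one proximal mapping per iteration, has no inner loop, and never evaluates $f$ or $g$. Its last iterate satisfies (1) for every $\nu\in[0,1]$, with a local Hölder constant, up to an absolute factor and an exponentially decaying term (Theorem 3.8). On each fixed problem the rate is $o(K^{-(1+3\nu)/2})$.

- The iterates of adaIPG converge to a solution for every real-valued convex $f$ (Theorem 3.7). To our knowledge, no earlier method combines the rate (1) on unbounded domains with this oracle and with convergence of the iterates.

- We remove the Hölder hypothesis from the convergence theorem for adaPG: differentiability suffices (Theorem 2.4).

- We answer both questions of Oikonomidis et al. (2024) in the negative (Theorem 2.5). In particular, improving the exponent in (2) requires changing the algorithm.

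## 2. Universal and adaptive, but not optimal

We work under the following hypotheses. All proofs are in the appendix.

**Assumption 2.1.** In problem (P):

- **A1** $f:\mathbb R^n\to\mathbb R$ is convex.
- **A2** $g:\mathbb R^n\to\mathbb R\cup\{\infty\}$ is proper, lower semicontinuous and convex.
- **A3** $\operatorname{argmin}\varphi\neq\emptyset$.

We write $\nabla f$ for a fixed selection of $\partial f$, $\bar B(c,R)$ for a closed ball, and $f^*,\varphi^*$ for convex conjugates. We set $[t]_+:=\max\{t,0\}$ and $P_k:=\varphi(x^k)-\min\varphi$. A positive number divided by $0$ is $\infty$.

### 2.1. Continuity estimates

We call $\omega:(0,\infty)\to(0,\infty)$ a *modulus for $\nabla f$ on $\Omega$* if $\omega$ is nondecreasing, $\omega(t)/t$ is nonincreasing, and
$$
\|\nabla f(x)-\nabla f(y)\|\le\omega(\|x-y\|)\qquad\text{for all distinct }x,y\in\Omega .
$$
Hölder continuity of order $\nu\in[0,1]$ is the case $\omega(t)=L_{\Omega,\nu}t^\nu$. Subgradients of $f$ are bounded on bounded sets (Rockafellar, 1970, Thm. 24.7), so a constant modulus always exists when $\Omega$ is bounded.

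The analysis of our method uses the modulus only through the following form of the standard cocoercivity inequality; compare Oikonomidis et al. (2024, Fact 2.2).

**Fact 2.2.** *Let $\omega$ be a modulus for $\nabla f$ on $\bar B(c,3R)$. For all $x,y\in\bar B(c,R)$ and $\delta>0$,*
$$
f(x)-f(y)-\langle\nabla f(y),x-y\rangle\ \ge\ \delta\|\nabla f(x)-\nabla f(y)\|-\delta\,\omega(\delta).
$$

### 2.2. The scope of adaPG

Given $q\in[1,2]$, a point $x^{-1}$ and stepsizes $\gamma_0\ge\gamma_{-1}>0$, adaPG computes for $k\ge0$
$$
\begin{aligned}
x^k&=\operatorname{prox}_{\gamma_kg}\big(x^{k-1}-\gamma_k\nabla f(x^{k-1})\big),\\
\gamma_{k+1}&=\gamma_k\min\Bigg\{\sqrt{\tfrac1q+\rho_k},\ \frac1{\sqrt{2[\gamma_k^2L_k^2-(2-q)\gamma_k\ell_k+1-q]_+}}\Bigg\}.
\end{aligned}\tag{3}
$$
Here $\rho_k:=\gamma_k/\gamma_{k-1}$ and, with $0/0=0$,
$$
\ell_k:=\frac{\langle\nabla f(x^k)-\nabla f(x^{k-1}),x^k-x^{k-1}\rangle}{\|x^k-x^{k-1}\|^2},\qquad
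L_k:=\frac{\|\nabla f(x^k)-\nabla f(x^{k-1})\|}{\|x^k-x^{k-1}\|}.
$$

We use the following known properties, which require no smoothness.

**Fact 2.3** (Oikonomidis et al., 2024, Cor. 3.2, Lems. 3.4 and 3.6, and their proofs). *Under Assumption 2.1, the iterates (3) satisfy the following for every $x^\star\in\operatorname{argmin}\varphi$.*

1. *$V_k(x^\star):=\frac12\|x^k-x^\star\|^2+\frac12\|x^k-x^{k-1}\|^2+\gamma_k(1+q\rho_k)P_{k-1}$ is nonincreasing in $k\ge1$.*
2. *$(x^k)$ is bounded and has at most one optimal limit point.*
3. *$\min_{k\le K}P_k\le V_1(x^\star)/\sum_{k=1}^{K+1}\gamma_k$ for $K\ge1$.*
4. *$\bar\rho:=\sup_k\rho_k<\infty$, and $\|x^{k+1}-x^k\|\le\bar\rho\,(1+\gamma_kL_k)\|x^k-x^{k-1}\|$.*

**Theorem 2.4** (convergence of adaPG). *If Assumption 2.1 holds and $f$ is differentiable, then the iterates (3) converge to a minimizer of $\varphi$.*

The next result shows that the exponent in (2) is exact and that differentiability cannot be dropped. Each part uses one fixed problem, so the conclusion does not depend on how the constants in a rate are measured.

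**Theorem 2.5** (limits of adaPG). *Let $q\in[1,2]$ and $\gamma_0\ge\gamma_{-1}>0$ be arbitrary.*

1. *Let $\nu\in(0,1]$ and $\nu'>\nu$. There are a problem on $\mathbb R^2$ satisfying Assumption 2.1 with $\nabla f$ globally $\nu$-Hölder, a point $x^{-1}$, and $c>0$ such that the iterates (3) satisfy $P_k\ge c(k+1)^{-\nu'}$ for all $k\ge0$.*
2. *For $f(x)=|x_1|+|x_2|$, $g=0$ and $x^{-1}=\gamma_0(4,\,2-\sqrt2)$, the iterates (3) converge to the nonoptimal point $\gamma_0(2-\sqrt2,\,0)$.*

In both examples the iterates oscillate across a valley, and the oscillation keeps the stepsize too small for progress along it. Averaging the subgradients cancels the oscillating component, which motivates the method below.

## 3. An inertial adaptive method

The method keeps an average $h^k$ of past gradients of $f$, an average $v^k$ of past subgradients of $\varphi$, and a bound $s_k\ge\|v^k\|$. The number $s_k$ takes over the role of the target accuracy. It sets the tolerance of each step, and it is lowered only when the computed subgradients justify doing so.

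---

**Algorithm 1** (adaIPG: adaptive inertial proximal gradient method)

**Require:** $x^{-1}\in\mathbb R^n$ and $\gamma_0>0$.

**Initialize:** $x^0=\operatorname{prox}_{\gamma_0g}(x^{-1})$, $\ h^0=\nabla f(x^0)$, $\ v^0=h^0+(x^{-1}-x^0)/\gamma_0$, $\ s_0=\|v^0\|$, $\ \alpha_0=\gamma_0$, $\ m_0=1$.

**Repeat for** $k=0,1,\dots$, with $\tau_k:=1/m_k$ and $\gamma_k:=\tau_k\alpha_k$:

**1.** Compute $y^k=\operatorname{prox}_{\gamma_kg}\big(x^k-\gamma_kh^k-(\alpha_k-\gamma_k)v^k\big)$ and
$$
d^k=\frac{x^k-y^k}{\alpha_k},\qquad \Delta^k=\nabla f(y^k)-h^k,\qquad b^k=v^k+m_k(d^k-v^k)+\Delta^k .
$$

**2.** Compute the weight
$$
\sigma_k=\min\Big\{1,\frac{s_k^2}{12[r_k]_+}\Big\},\qquad\text{where}\quad r_k=\tfrac12\big(s_k^2+\|d^k\|^2+\tau_k\|\Delta^k\|^2\big)-\langle b^k,d^k\rangle .
$$

**3.** Set $x^{k+1}=x^k+\sigma_k(y^k-x^k)$, $\ h^{k+1}=h^k+\sigma_k\Delta^k$ and $\alpha_{k+1}=(\tfrac12+\sigma_k)\alpha_k$.

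**4.** Carry over $v^k$, $s_k$ and $m_k$, with two exceptions.

- If $\sigma_k<1$ and $2\tau_k\|\Delta^k\|^2\le r_k$, let $t_k=\min\{\sigma_k,\tau_k\}$ and set $v^{k+1}=v^k+t_k(b^k-v^k)$ and $s_{k+1}=s_k\sqrt{1-\tau_k/12}$.
- If $\sigma_k<1$ and $2\tau_k\|\Delta^k\|^2>r_k$, set $m_{k+1}=m_k+1$.

---

If $s_0=0$, then $x^0$ is optimal, so we assume $s_0>0$. Then $s_k>0$ and $\sigma_k\in(0,1]$ for all $k$. No step is rejected or recomputed: a step that was too long receives a small weight.

Several ingredients have precedents. The vector $v^k$ is an aggregate subgradient in the sense of Wolfe (1975) and Kiwiel (1983). Predicting the next gradient from earlier ones is the principle of optimistic methods (see Joulani et al., 2020). Weights chosen after the oracle call replace a search in Carmon et al. (2022) and Borodich & Kovalev (2025).

### 3.1. Preliminary lemmas

Assumption 2.1 is in force from here on, and the iterates are those of Algorithm 1. This subsection uses convexity only.

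Let $K_1:=\{k:\sigma_k=1\}$, and let $K_2$ and $K_3$ be the sets of indices at which the first and the second exception of step 4 occur. Put $t_k:=0$ for $k\notin K_2$.

Let $y^{-1}:=x^0$ and $\xi^{-1}:=v^0-h^0\in\partial g(y^{-1})$. For $k\ge0$, the optimality condition of step 1 gives $\xi^k\in\partial g(y^k)$ with
$$
d^k=(1-\tau_k)v^k+\tau_k(h^k+\xi^k),\qquad b^k=\nabla f(y^k)+\xi^k\in\partial\varphi(y^k).\tag{4}
$$
Define $F_0:=\varphi(x^0)$ and $F_{k+1}:=(1-\sigma_k)F_k+\sigma_k\varphi(y^k)$. By induction, there are weights $\pi_{k,i}\ge0$ with sum one such that
$$
(x^k,h^k,F_k)=\sum_{i=-1}^{k-1}\pi_{k,i}\big(y^i,\nabla f(y^i),\varphi(y^i)\big).\tag{5}
$$
In particular $F_k\ge\varphi(x^k)$, so the following quantities are nonnegative:
$$
\begin{aligned}
\Phi_k&:=F_k-\min\varphi+\tfrac14\alpha_ks_k^2, &
\Lambda_k&:=2\alpha_0+\textstyle\sum_{i=0}^{k-1}\sigma_i\alpha_i,\\
e_k&:=F_k-\varphi(y^k)-\langle b^k,x^k-y^k\rangle, &
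Z_k&:=\tfrac12\big(\|d^k\|^2+\tau_k\|\Delta^k\|^2\big).
\end{aligned}
$$

**Lemma 3.1** (size of the momentum). *For all $k$, $\ \|v^k\|\le s_k$ and $(1-t_k)s_k^2\le s_{k+1}^2\le s_k^2$.*

The next lemma says that $\Phi_k$ decreases and that $v^k$ is an approximate subgradient of $\varphi$ at $x^k$.

**Lemma 3.2** (descent and lower model). *For all $k$ and all $u\in\mathbb R^n$,*
$$
\Phi_{k+1}\le\Phi_k-\sigma_ke_k-\sigma_k\alpha_kZ_k-\big(\tfrac14\sigma_k+\tfrac1{24}\big)\alpha_ks_k^2,\tag{6}
$$
$$
\varphi(u)-\min\varphi+\langle v^k,x^k-u\rangle\ \ge\ \Phi_k-\tfrac5{24}\Lambda_ks_k^2.\tag{7}
$$

The decrease in (6) pays for the error term in (7). To state this, let $\chi_k:=f(x^k)+f^*(h^k)-\langle h^k,x^k\rangle\ge0$ and
$$
\mathcal U_k(x^\star):=\tfrac12\|x^k-x^\star\|^2+\Lambda_k\Phi_k+2\gamma_k\chi_k .
$$

**Lemma 3.3** (main inequality). *For all $k$ and all $x^\star\in\operatorname{argmin}\varphi$,*
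$$
\mathcal U_{k+1}(x^\star)\le\mathcal U_k(x^\star)-\tfrac1{48}\big(\Lambda_{k+1}^2-\Lambda_k^2\big)s_k^2 .
$$

Now fix any $x^\star\in\operatorname{argmin}\varphi$ and set
$$
D:=\|x^0-x^\star\|+2\gamma_0\|v^0\|,\qquad\Omega:=\bar B(x^\star,36D).\tag{8}
$$

**Lemma 3.4** (basic properties of adaIPG). *The following hold for all $k$.*

1. *$\|x^k-x^\star\|\le D$ and $\alpha_ks_k\le D$.*
2. *$P_k\le\Phi_k\le Ds_k$.*
3. *$\|y^k-x^\star\|\le12D$.*

### 3.2. Convergence and rates

By Lemma 3.4 it remains to estimate $s_k$. Let $\omega$ be any modulus for $\nabla f$ on $\Omega$, and define
$$
\psi(t):=30\,t^{-1/2}\,\omega\big(30Dt^{-3/2}\big),\qquad t>0 .
$$
The definition of a modulus shows that $\psi$ decreases to zero and that $t^2\psi(t)$ is nondecreasing.

An iteration in $K_3$ has a large gradient difference. By Fact 2.2 this forces a large decrease of $\Phi_k$, although the algorithm never observes it. Such iterations are therefore rare.

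**Lemma 3.5.** *If $m_k\ge2$, then $s_k\le\psi(m_k-1)$.*

Iterations in $K_2$ reduce $s_k$, and those in $K_1$ increase $\alpha_k$, which cannot exceed $D/s_k$. Counting the three types gives the following bound.

**Lemma 3.6.** *For every $K\ge1$, $\ s_K\le\max\big\{\frac D{\gamma_0}e^{-K/150},\ \psi(K/300)\big\}$.*

**Theorem 3.7** (convergence). *If Assumption 2.1 holds, then the iterates $x^k$ of adaIPG converge to a minimizer of $\varphi$, and $\varphi(x^k)\to\min\varphi$.*

**Theorem 3.8** (optimal rate). *Let Assumption 2.1 hold, and let $D$ and $\Omega$ be as in (8). If $\nabla f$ is $\nu$-Hölder on $\Omega$ with constant $L_{\Omega,\nu}$ for some $\nu\in[0,1]$, then adaIPG satisfies, for every $K\ge1$,*
$$
\varphi(x^K)-\min\varphi\ \le\ \max\Bigg\{\frac{D^2}{\gamma_0}e^{-K/150},\ \ L_{\Omega,\nu}(30D)^{1+\nu}\Big(\frac{300}K\Big)^{\frac{1+3\nu}2}\Bigg\}.
$$
*Moreover, $\varphi(x^K)-\min\varphi=o(K^{-(1+3\nu)/2})$. For an arbitrary modulus $\omega$ on $\Omega$, the displayed bound holds with second term $D\psi(K/300)$.*

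Since the method does not depend on $\nu$, the bound holds for all admissible $\nu$ at once. The value $\nu=0$ is always admissible. A modulus $\sum_jL_jt^{\nu_j}$ yields the sum of the corresponding optimal rates, in line with the result of Grimmer (2024) for Nesterov's method.

The initial stepsize need not be tuned. As $\gamma_0\to0$, the point $x^0$ tends to the projection of $x^{-1}$ onto the closure of $\operatorname{dom}g$, so the limit of $D$ is at most $3\|x^{-1}-x^\star\|$. Accuracy $\varepsilon$ is guaranteed as soon as
$$
K\ \ge\ 300\Big(\frac{L_{\Omega,\nu}(30D)^{1+\nu}}{\varepsilon}\Big)^{\frac2{1+3\nu}}+150\Big[\ln\frac{D^2}{\gamma_0\varepsilon}\Big]_+ .
$$
Thus a very small $\gamma_0$ costs only an additive logarithm, and the leading term matches (1).

For $\nu=1$ and a known global Lipschitz constant, convergence of the iterates and the little-$o$ rate of inertial methods go back to Chambolle & Dossal (2015) and Attouch & Peypouquet (2016).

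## 4. Conclusions

AdaPG converges for every differentiable convex $f$, its exponent under $\nu$-Hölder smoothness is exactly $\nu$, and it can fail without differentiability. These limits are not inherent in linesearch-free methods. With the same oracle, adaIPG converges for every real-valued convex $f$ and attains the optimal rate for all $\nu\in[0,1]$.

Our constants are large and have not been optimized, and we report no numerical experiments. We also leave open whether a method of this kind can adapt optimally to unknown growth of the cost.

## A. Proofs of Section 2

**Proof of Fact 2.2.** If $\delta>2R$, the right-hand side is nonpositive. Otherwise, for any unit vector $u$ the point $z=x+\delta u$ lies in $\bar B(c,3R)$, and convexity gives
$$
f(y)+\langle\nabla f(y),z-y\rangle\le f(z)\le f(x)+\delta\langle\nabla f(z),u\rangle\le f(x)+\delta\langle\nabla f(x),u\rangle+\delta\omega(\delta).
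$$
Rearrange and maximize over $u$. ∎

**Proof of Theorem 2.4.** A differentiable convex function has a continuous gradient (Rockafellar, 1970, Cor. 25.5.1). Since $(x^{k-1}-x^k)/\gamma_k+\nabla f(x^k)-\nabla f(x^{k-1})\in\partial\varphi(x^k)$, every minimizer $x^\star$ satisfies
$$
\gamma_kP_k\le(1+\gamma_kL_k)\|x^k-x^{k-1}\|\,\|x^k-x^\star\|.\tag{9}
$$

*Claim (a): there is an optimal limit point.* If $\sum_k\gamma_k=\infty$, then $\inf_kP_k=0$ by Fact 2.3.3. The claim follows from boundedness and lower semicontinuity, because the sequence stays constant if it ever reaches a minimizer.

Suppose that $\sum_k\gamma_k<\infty$. The second term in (3) is then active on an infinite set $I$, since otherwise $\rho_k\ge(1/2+\sqrt{1/2})^{1/2}>1$ for all large $k$. The bracket in (3) is at most $\gamma_k^2L_k^2$, so $1\le\sqrt2\bar\rho\gamma_kL_k$ on $I$. Write $\eta_k:=\|\nabla f(x^k)-\nabla f(x^{k-1})\|$, which is bounded. For $k\in I$ we obtain, using (9),
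$$
\|x^k-x^{k-1}\|\le\sqrt2\bar\rho\gamma_k\eta_k,\qquad P_k\le(1+\sqrt2\bar\rho)\,\eta_k\|x^k-x^\star\|.
$$
As $\gamma_k\to0$, the first inequality and uniform continuity of $\nabla f$ on bounded sets give $\eta_k\to0$ along $I$. The second then gives $P_k\to0$ along $I$.

From now on, let $x^\star$ be the unique optimal limit point. By Fact 2.3.1 it suffices to show that $V_k(x^\star)\to0$ along a subsequence.

*Claim (b): this holds if $(\gamma_k)$ is bounded.* Let $x^k\to x^\star$ along an infinite set $I$. Nonexpansiveness of the proximal mapping gives
$$
\|x^{k+1}-x^\star\|\le\|x^k-x^\star\|+\gamma_{k+1}\|\nabla f(x^k)-\nabla f(x^\star)\|.
$$
Hence $x^{k+1}\to x^\star$ along $I$, and likewise $x^{k+2}\to x^\star$. By (9), $\gamma_{k+1}P_{k+1}\to0$ along $I$. Since $\rho_{k+2}\le\bar\rho$, it follows that $V_{k+2}(x^\star)\to0$ along $I$.

*Claim (c): this holds if $(\gamma_k)$ is unbounded.* Let $I$ be the infinite set of $k$ with $\gamma_{k+1}=\max_{i\le k+1}\gamma_i$. Along $I$, both $\gamma_{k+1}$ and $\gamma_k\ge\gamma_{k+1}/\bar\rho$ tend to infinity. Fact 2.3.1 gives $P_k,P_{k-1}\to0$, so $x^k,x^{k-1}\to x^\star$ along $I$ by Fact 2.3.2.

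For $k\in I$ we have $\rho_{k+1}\ge1$, so the bracket in (3) is at most $1/2$. Since $\ell_k\le L_k$, it is at least $(\gamma_kL_k-1)(\gamma_kL_k-1+q)$. Therefore $\gamma_kL_k\le2$. Now Fact 2.3.4 gives $\|x^{k+1}-x^k\|\to0$, and (9) gives $\gamma_kP_k\to0$. Thus $V_{k+1}(x^\star)\to0$ along $I$. ∎

**Proof of Theorem 2.5.** *Part 1.* Multiplying $f$ and $g$ by a positive constant and dividing $\gamma_0,\gamma_{-1}$ by it leaves the points $x^k$ unchanged. We may therefore choose $\gamma_0$ freely, keeping the given ratio $\rho_0\ge1$.

Let $\beta:=(1+\nu')/(1+\nu)>1$ and $a_k:=(k+k_0)^{-\beta}$ for $k\ge-1$, where $k_0$ is large. For $k\ge0$ define
$$
\gamma_k:=\frac{a_{k-1}+a_k}{a_{k-1}^\nu},\qquad
\theta_k:=1+\Big(\frac{a_k}{a_{k-1}}\Big)^\nu,\qquad
\zeta_k:=\frac{q-1+\gamma_k^2/(2\gamma_{k+1}^2)}{\theta_k(\theta_k+q-2)} .
$$
With $u=1/(k+k_0)$ we have $a_{k\pm1}/a_k=(1\pm u)^{-\beta}$. Hence $\gamma_{k+1}/\gamma_k$, $\theta_k$ and $\zeta_k$ are fixed smooth functions of $u$ near $0$. Their values at $u=0$ are $1$, $2$ and $\frac12-\frac1{4q}\in[\frac14,\frac38]$. For large $k_0$ we thus have $\gamma_{k+1}/\gamma_k\in[0.9,1.1]$ and $\zeta_k\in[\frac15,\frac12]$ for all $k\ge0$.

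Set $w_k:=a_{k-1}^\nu\sqrt{1/\zeta_k-1}$. Then $\ln(w_{k+1}/w_k)=-\nu\beta u+O(u^2)$, so $(w_k)$ is decreasing for large $k_0$. The numbers $\gamma_kw_k=(a_{k-1}+a_k)\sqrt{1/\zeta_k-1}$ are summable, so $z_k:=\sum_{i>k}\gamma_iw_i$, $k\ge-1$, decreases to $0$.

Let $\phi:[0,\infty)\to\mathbb R$ be continuous with $\phi(0)=0$, with slope $w_k$ on $(z_k,z_{k-1})$ for $k\ge0$, and with slope $w_0$ beyond $z_{-1}$. It is convex and increasing, and $w_k\in\partial\phi(z_k)$. Take
$$
f(x)=\tfrac1{1+\nu}|x_2|^{1+\nu},\qquad g(x)=\phi(|x_1|),\qquad x^k=\big(z_k,(-1)^ka_k\big)\quad(k\ge-1).
$$
The identities $z_{k-1}-z_k=\gamma_kw_k$ and $a_{k-1}-\gamma_ka_{k-1}^\nu=-a_k$ show that the first line of (3) holds.

Next, $\|x^k-x^{k-1}\|^2=(a_{k-1}+a_k)^2/\zeta_k$, whence $\gamma_k^2L_k^2=\theta_k^2\zeta_k$ and $\gamma_k\ell_k=\theta_k\zeta_k$. By the definition of $\zeta_k$, the second term of the minimum in (3) equals $\gamma_{k+1}/\gamma_k\le1.1$. The first term is at least $\sqrt{1.4}>1.1$. So these are the iterates of adaPG. Since $\min\varphi=0$,
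$$
P_k\ge\phi(z_k)=\sum_{i>k}\gamma_iw_i^2\ge\sum_{i>k}a_i^{1+\nu}=\sum_{i>k}(i+k_0)^{-1-\nu'}\ge c(k+1)^{-\nu'} .
$$

*Part 2.* Put $\gamma_k=2^{-k/2}\gamma_0$ and
$$
x^{k-1}=\Big(4\gamma_0-\sum_{i=0}^{k-1}\gamma_i,\ (-1)^k(2-\sqrt2)\gamma_k\Big),\qquad k\ge0 .
$$
Since $\sum_{i\ge0}\gamma_i=(2+\sqrt2)\gamma_0$, these points converge to the stated limit, and $\nabla f(x^{k-1})=(1,(-1)^k)$. The first line of (3) follows by substitution. Moreover $\gamma_k^2L_k^2=2$ and $\gamma_k\ell_k=1$, so the bracket equals $1$. The minimum in (3) is then $1/\sqrt2$, as required. ∎

## B. Proofs of Section 3.1

We omit the index $k$ and write a superscript $+$ for $k+1$. Step 2 gives
$$
\langle b,d\rangle=\tfrac12s^2+Z-r,\qquad\sigma r\le\tfrac1{12}s^2 .\tag{10}
$$
Since $2\alpha^+-2\alpha=(2\sigma-1)\alpha\le\sigma\alpha$ and $m^+\ge m$, we also have
$$
2\alpha\le\Lambda,\qquad\gamma^+\le(\tfrac12+\sigma)\gamma .\tag{11}
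$$

**Proof of Lemma 3.1.** We argue by induction, and only $k\in K_2$ needs attention. Put $p:=b-v$, so that $d-v=\tau(p-\Delta)$. Using $\tau^2\le\tau$,
$$
\begin{aligned}
2r&=s^2-\|v\|^2+\tau\|\Delta\|^2-2\langle p,v\rangle+\|d-v\|^2-2\langle p,d-v\rangle\\
&\le s^2-\|v\|^2+2\tau\|\Delta\|^2-2\langle p,v\rangle-\tau\|p\|^2 .
\end{aligned}
$$
As $2\tau\|\Delta\|^2\le r$, this gives $2\langle p,v\rangle+\tau\|p\|^2\le s^2-\|v\|^2-r$. Hence, for every $\theta\in[0,\tau]$,
$$
0\le\|v+\theta p\|^2\le(1-\theta)\|v\|^2+\theta s^2-\theta r\le s^2-\theta r.\tag{12}
$$
Because $\sigma<1$, we have $\sigma r=s^2/12<r$. Therefore $tr=\min\{s^2/12,\tau r\}\ge\tau s^2/12$, and (12) with $\theta=t$ gives $\|v^+\|\le s^+$.

With $\theta=\tau$, (12) gives $r\le s^2/\tau$, so $\sigma\ge\tau/12$. Thus $t\ge\tau/12$, which means $(1-t)s^2\le(s^+)^2$. ∎

Lemma 3.1 gives $\langle v,d\rangle\le\frac12(s^2+\|d\|^2)$, and therefore
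$$
\langle v-b,d\rangle\le r.\tag{13}
$$

**Proof of Lemma 3.2.** By the definition of $e$ and by (10),
$$
F^+-F=-\sigma e-\sigma\alpha\langle b,d\rangle\le-\sigma e-\sigma\alpha Z-\big(\tfrac12\sigma-\tfrac1{12}\big)\alpha s^2.\tag{14}
$$
Adding $\frac14\alpha^+(s^+)^2-\frac14\alpha s^2\le(\frac14\sigma-\frac18)\alpha s^2$ yields (6).

For (7), let $\epsilon:=F+\varphi^*(v)-\langle v,x\rangle\ge0$. Then $\epsilon_0=0$, since $v^0\in\partial\varphi(x^0)$. Since $b\in\partial\varphi(y)$, we have $F+\varphi^*(b)-\langle b,x\rangle=e$. Convexity of $\varphi^*$, the relation $x^+=x-\sigma\alpha d$, and the equality in (14) give
$$
\begin{aligned}
\epsilon^+&\le(1-t)\epsilon+te+(F^+-F)+\sigma\alpha\langle v^+,d\rangle\\
&=(1-t)\big(\epsilon+\sigma\alpha\langle v-b,d\rangle\big)-(\sigma-t)e\\
&\le(1-t)\big(\epsilon+\tfrac1{12}\alpha s^2\big).
\end{aligned}
$$
The last step uses $t\le\sigma$, (13) and (10). By Lemma 3.1, $\epsilon^+/(s^+)^2\le\epsilon/s^2+\alpha/12$.

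It follows that $\epsilon/s^2+\alpha/4$ increases in one iteration by at most
$$
\big(\tfrac14\sigma-\tfrac1{24}\big)\alpha\le\tfrac5{24}\sigma\alpha=\tfrac5{24}(\Lambda^+-\Lambda).
$$
Its initial value is $\alpha_0/4\le\frac5{24}\Lambda_0$. Hence $\epsilon+\frac14\alpha s^2\le\frac5{24}\Lambda s^2$ for all $k$. Inserting $\varphi^*(v)\ge\langle v,u\rangle-\varphi(u)$ gives (7). ∎

**Proof of Lemma 3.3.** Put $W:=\Phi-\frac5{24}\Lambda s^2$ and $G:=\gamma\chi+\sigma\alpha^2Z\ge0$.

*Claim (a): $2\gamma^+\chi^+\le(1+2\sigma)(1-\sigma)G$.* Convexity of $f$ and $f^*$, together with $f(y)+f^*(\nabla f(y))=\langle\nabla f(y),y\rangle$, gives
$$
\chi^+\le(1-\sigma)\big(\chi+\sigma\langle\Delta,y-x\rangle\big).
$$
In particular every $\chi_k$ is finite, as $\chi_0=0$. Moreover $\gamma\langle\Delta,y-x\rangle=-\alpha^2\tau\langle\Delta,d\rangle\le\alpha^2Z$. The claim follows from (11).

*Claim (b): $\frac12\|x^+-x^\star\|^2\le\frac12\|x-x^\star\|^2-\sigma\alpha W+\frac1{12}\alpha^2s^2+\sigma G$.* By the definition of $\chi$ and by convexity,
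$$
\begin{aligned}
\langle h,x-x^\star\rangle&\ge f(x)-f(x^\star)-\chi\ge f(y)-f(x^\star)+\alpha\langle\nabla f(y),d\rangle-\chi,\\
\langle\xi,x-x^\star\rangle&\ge g(y)-g(x^\star)+\alpha\langle\xi,d\rangle .
\end{aligned}
$$
Add these, and apply (7) with $u=y$ and then (13):
$$
\langle h+\xi,x-x^\star\rangle\ge W-\alpha\langle v-b,d\rangle-\chi\ge W-\alpha r-\chi .
$$
Inequality (7) with $u=x^\star$ reads $\langle v,x-x^\star\rangle\ge W$. By (4), $\langle d,x-x^\star\rangle\ge W-\tau\alpha r-\tau\chi$. Now expand $\frac12\|x-\sigma\alpha d-x^\star\|^2$, and use (10), $\tau\le1$ and $\frac12\|d\|^2\le Z$. This proves the claim.

To conclude, note that $\sigma+(1+2\sigma)(1-\sigma)\le2$ and $\Lambda^+\Phi^+-\Lambda\Phi=\sigma\alpha\Phi+\Lambda^+(\Phi^+-\Phi)$. The two claims and (6) therefore give
$$
\mathcal U^+-\mathcal U\le\tfrac5{24}\Lambda\sigma\alpha s^2+\tfrac1{12}\alpha^2s^2+2\sigma\alpha^2Z-\Lambda^+\big(\tfrac14\sigma\alpha s^2+\tfrac1{24}\alpha s^2+\sigma\alpha Z\big).
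$$
Since $2\alpha\le\Lambda\le\Lambda^+$, the right-hand side is at most $-\frac1{24}\Lambda^+\sigma\alpha s^2$. Finally, $\Lambda^+\sigma\alpha\ge\frac12\big((\Lambda^+)^2-\Lambda^2\big)$. ∎

**Proof of Lemma 3.4.** Since $P_0\le s_0\|x^0-x^\star\|$, we have
$$
2\,\mathcal U_0(x^\star)=\|x^0-x^\star\|^2+4\gamma_0P_0+\gamma_0^2s_0^2\le D^2 .
$$
Lemma 3.3 and (11) then give
$$
\|x-x^\star\|^2+2\Lambda\Phi\le D^2,\qquad4\alpha\Phi\le D^2 .\tag{15}
$$

*Part 1* follows from (15) and $\alpha s^2\le4\Phi$.

*Part 2.* The inequality $P_k\le\Phi_k$ holds because $F_k\ge\varphi(x^k)$. By (15),
$$
\|x-x^\star\|\le\frac{D^2+\|x-x^\star\|^2}{2D}\le D-\frac{\Lambda\Phi}D .
$$
So (7) with $u=x^\star$ gives $\Phi\le\Lambda s^2+sD-s\Lambda\Phi/D$. This is the inequality $(1+\Lambda s/D)\Phi\le(1+\Lambda s/D)Ds$.

*Part 3.* By (6), $\sigma\alpha Z\le\Phi$, so $2\sigma\alpha^2Z\le D^2/2$ by (15). Thus, for all $i\ge0$,
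$$
\sigma_i\|x^i-y^i\|^2\le\tfrac12D^2,\qquad\gamma_i\|h^{i+1}-h^i\|=\gamma_i\sigma_i\|\Delta^i\|\le\tfrac1{\sqrt2}D .\tag{16}
$$
Fix $k\ge0$. Let $j$ be the largest index below $k$ with $\sigma_j\ge\frac14$, or $j=-1$ if there is none. We first show that
$$
\|y^j-x^\star\|\le\tfrac52D,\qquad\gamma_{j+1}\|h^{j+1}+\xi^j\|\le5D .
$$
For $j=-1$ this is immediate from (8). For $j\ge0$, (16) gives $\|x^j-y^j\|\le\sqrt2D$, which proves the first bound. By (4) and Part 1, $\gamma_j\|h^j+\xi^j\|\le(\sqrt2+1)D$. The second bound then follows from (11) and (16), because $\frac32(\sqrt2+1+\frac1{\sqrt2})<5$.

For $j<i<k$ we have $\gamma_{i+1}\le\frac34\gamma_i$, and so
$$
\gamma_{i+1}\|h^{i+1}+\xi^j\|\le\tfrac34\big(\gamma_i\|h^i+\xi^j\|+D\big).
$$
By induction, $\gamma_k\|h^k+\xi^j\|\le5D$. Since $y^j=\operatorname{prox}_{\gamma_kg}(y^j+\gamma_k\xi^j)$, nonexpansiveness yields
$$
\|y^k-y^j\|\le\|x^k-y^j\|+\gamma_k\|h^k+\xi^j\|+\alpha_ks_k\le\tfrac72D+5D+D .
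$$
Adding $\|y^j-x^\star\|\le\frac52D$ completes the proof. ∎

## C. Proofs of Section 3.2

**Proof of Lemma 3.5.** By Lemma 3.4, all points $y^i$, $i\ge-1$, lie in $\bar B(x^\star,12D)$. Fix an index $l\ge0$. Using (5) and $\xi^l\in\partial g(y^l)$, and then Fact 2.2 and the triangle inequality, we get for every $\delta>0$
$$
e_l\ge\sum_{i=-1}^{l-1}\pi_{l,i}\big(f(y^i)-f(y^l)-\langle\nabla f(y^l),y^i-y^l\rangle\big)\ge\delta\|\Delta^l\|-\delta\omega(\delta).
$$
Replace $\delta$ by $\delta/\sqrt{\sigma_l}$ and multiply by $\sigma_l$. Since $\sqrt{\sigma_l}\,\omega(\delta/\sqrt{\sigma_l})\le\omega(\delta)$, inequality (6) gives
$$
\Phi_l-\Phi_{l+1}\ge\sigma_le_l\ge\delta\sqrt{\sigma_l}\,\|\Delta^l\|-\delta\omega(\delta).\tag{17}
$$

Let $M:=m_k-1$, and let $k_1<\dots<k_M$ be the elements of $K_3$ below $k$, so that $m_{k_j}=j$. For $l=k_j$, the definition of $K_3$ gives
$$
\sigma_l\|\Delta^l\|^2>\tfrac12j\sigma_lr_l=\tfrac1{24}js_l^2\ge\tfrac1{25}js_l^2 .
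$$
Take $\delta=30Dj^{-3/2}$ in (17), so that $\delta\omega(\delta)=D\psi(j)/j$, and multiply by $j^3$:
$$
6Dj^2s_{k_j}\le j^3\big(\Phi_{k_j}-\Phi_{k_j+1}\big)+Dj^2\psi(j).\tag{18}
$$
The sequence $(\Phi_l)$ is nonnegative and nonincreasing. Summation by parts and Lemma 3.4.2 therefore give
$$
\sum_{j=1}^Mj^3\big(\Phi_{k_j}-\Phi_{k_j+1}\big)\le\sum_{j=1}^M\big(j^3-(j-1)^3\big)\Phi_{k_j}\le3D\sum_{j=1}^Mj^2s_{k_j}.
$$
Now sum (18). Since $s_{k_j}\ge s_k$ and $t^2\psi(t)$ is nondecreasing,
$$
M^3s_k\le3\sum_{j=1}^Mj^2s_{k_j}\le\sum_{j=1}^Mj^2\psi(j)\le M^3\psi(M).\qquad∎
$$

**Proof of Lemma 3.6.** Put $N:=K/300$ and $\lambda:=\ln\frac D{\gamma_0s_K}$. Assuming $s_K>\psi(N)$, we must show that $\lambda\ge K/150$. By Lemma 3.4.1,
$$
0\le\ln(s_0/s_K)\le\lambda,\qquad\ln(\alpha_K/\alpha_0)\le\lambda .
$$
Let $n_2$ and $n_3$ be the numbers of indices below $K$ in $K_2$ and $K_3$.

*Claim (a): $m_k\le1+N\sqrt{s_K/s_k}$ for $k\le K$. In particular, $n_3=m_K-1\le N$.* We may assume $M:=m_k-1\ge1$. By Lemma 3.5, $\psi(M)\ge s_k\ge s_K>\psi(N)$, so $M<N$. Therefore
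$$
M^2s_k\le M^2\psi(M)\le N^2\psi(N)<N^2s_K .
$$

*Claim (b): $n_2\le24\lambda+48N$.* For $k\in K_2$ we have $\ln(s_k/s_{k+1})\ge1/(24m_k)$. If also $k<K$, Claim (a) gives
$$
1\le24\,m_k\int_{s_{k+1}}^{s_k}\frac{ds}s\le24\int_{s_{k+1}}^{s_k}\Big(1+N\sqrt{s_K/s}\Big)\frac{ds}s .
$$
These intervals lie in $[s_K,s_0]$ and do not overlap. The integral over $[s_K,s_0]$ is at most $\lambda+2N$, which proves the claim.

Finally, $\alpha_{k+1}/\alpha_k$ equals $\frac32$ on $K_1$ and exceeds $\frac12$ elsewhere. Hence $\alpha_K/\alpha_0\ge(\frac32)^K3^{-(n_2+n_3)}$. Since $1<\ln3<3\ln\frac32$, it follows that
$$
K\le3\lambda+3(n_2+n_3)\le75\lambda+147N\le75\lambda+\tfrac12K .
$$
Thus $\lambda\ge K/150$. ∎

**Proof of Theorem 3.7.** A constant modulus exists on $\Omega$, so $s_k\to0$ by Lemma 3.6. By Lemma 3.4, $(x^k)$ is bounded and $P_k\to0$. All limit points are then optimal by lower semicontinuity.

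We finish with the usual Opial-type argument. Let $x'$ and $x''$ be limit points. By Lemma 3.3, the difference
$$
\mathcal U_k(x')-\mathcal U_k(x'')=\tfrac12\|x^k-x'\|^2-\tfrac12\|x^k-x''\|^2
$$
converges. Along the two corresponding subsequences its limits are $-\frac12\|x'-x''\|^2$ and $\frac12\|x'-x''\|^2$. Hence $x'=x''$. ∎

**Proof of Theorem 3.8.** Lemmas 3.4.2 and 3.6 give the bound for a general modulus. For $\omega(t)=L_{\Omega,\nu}t^\nu$ we have $D\psi(t)=L_{\Omega,\nu}(30D)^{1+\nu}t^{-(1+3\nu)/2}$. This gives the displayed bound, and also $s_K=O(K^{-(1+3\nu)/2})$.

It remains to show that $P_K=o(s_K)$. By Lemma 3.3, $\sum_i(\Lambda_{i+1}^2-\Lambda_i^2)s_i^2<\infty$. Since $(s_i)$ is nonincreasing, for $j<K$ we have
$$
\Lambda_K^2s_K^2\le\Lambda_j^2s_K^2+\sum_{i\ge j}\big(\Lambda_{i+1}^2-\Lambda_i^2\big)s_i^2 .
$$
Letting $K\to\infty$ and then $j\to\infty$ shows that $\Lambda_Ks_K\to0$. Let $x^\infty$ be the limit given by Theorem 3.7. Inequality (7) with $u=x^\infty$ yields
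$$
P_K\le\Phi_K\le s_K\big(\Lambda_Ks_K+\|x^K-x^\infty\|\big)=o(s_K).\qquad∎
$$
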